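# Optimal Order Reduction for Higher-Order Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parys (2020) proved that the order of a higher-order grammar can be lowered from $n$ to $n-1$, without affecting nonemptiness, at the price of an exponential blow-up. We determine this price for every $n\ge2$. Let $A$ be the maximal arity in the grammar, and $a\le A$ the maximal arity of an order-1 argument. We give a syntactic transformation whose output has arity $(1+o(1))A\binom{a}{\lfloor a/2\rfloor}$, and we prove that this is optimal, including the leading constant. A second transformation has output of size linear in the input length plus $\sqrt A\,2^A$, and this additive term is optimal too. The lower bounds need no complexity-theoretic assumption.

The results extend to parity conditions. For every order $n\ge3$ and every fixed number of priorities, they determine the top exponent in the $n$-EXPTIME complexity of the problem up to an additive $o(1)$.

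## 1 Introduction

Nonemptiness of order-$n$ grammars is $n$-EXPTIME-complete [13]. So is its generalization to parity conditions, the model-checking problem for recursion schemes [15]. Parys [16] solves the former problem by repeatedly lowering the order. His main theorem turns a grammar $\mathcal G$ of order $n$ into one of order $n-1$ and size $2^{p_n(|\mathcal G|)}$, for a polynomial $p_n$. For a normalized grammar of maximal arity $A$, he obtains arity $A\,2^A$ and size $O(|\mathcal G|\,2^{5A})$; the normalization may double $A$. A sequel [17] handles $d$ priorities, with $d+1$ in place of the base $2$. The cited hardness results show that an exponential blow-up is necessary, but they determine its exponent only up to a polynomial.

We close this gap. For nonemptiness the right quantity is
$$s=A\binom{a}{\lfloor a/2\rfloor}=O(\sqrt A\,2^A),$$
where $a$ is the maximal arity of an order-1 argument. Our main transformation produces arity $(1+o(1))s$ and size $O(|\mathcal G|A^24^a)$. Arity is the more important of the two, since the next step exponentiates it. A second transformation, which is not syntactic, replaces the multiplicative growth of the size by an additive term $O(s)$. We prove matching lower bounds for the arity and for this term. For $n\ge3$ we also show that the time needed to decide nonemptiness is a tower of $n-1$ twos with $(1+o(1))s$ on top.

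We work with parity conditions throughout. The bounds remain tight up to a constant factor for $n=2$, and up to a factor $1+o(1)$ for $n\ge3$.

Like [16, 17], and like the transformation of Asada and Kobayashi [1] that preceded them, we replace an order-1 function by a table of its values. The table is indexed by *declarations*, which we take from [17] and which go back to Walukiewicz's treatment of pushdown games [20]. Our new step is to let a player choose which small part of the table is passed on. A monotone function is determined by an antichain, a fact long used in strictness analysis [6], and every antichain lies in a *container* that is small and has a short name.

Containers are due to Kleitman and Winston [12]. Balogh, Treglown, and Wagner [3] used them to reprove Kleitman's estimate [11] of the number of antichains in the Boolean lattice, and the method was extended to grids in [14, 18, 8]. Our container lemma is a space-efficient variant of these results, and we claim no combinatorial novelty for it. Our lower bounds use towers of higher-order counters, as in [10, 2]. What is new there is the lowest level of the tower, which uses almost all the information that order-1 arguments can carry.

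## 2 Preliminaries

Let $[k]=\{1,\dots,k\}$, $\exp_0(x)=x$, and $\exp_{n+1}(x)=2^{\exp_n(x)}$. Logarithms are binary. The order $n$ and the numbers of priorities are fixed, and hidden constants may depend on them.

**Grammars.** A simple type has the form $\alpha_1\to\dots\to\alpha_k\to\mathsf o$. Its *arity* is $k$. Its *order* is $0$ if $k=0$, and otherwise one more than the maximal order of its *argument types* $\alpha_i$. Terms are built from typed nonterminals and variables by application and by the constructors
$$\oplus\langle K_1,\dots,K_k\rangle,\qquad \bullet\langle K_1,\dots,K_k\rangle,\qquad p\triangleright K\quad(p\in[d]),$$
whose operands and results have type $\mathsf o$. We abbreviate $\Omega=\oplus\langle\rangle$ and $\bullet=\bullet\langle\rangle$, and write $\bigoplus_iK_i$ for an indexed $\oplus$. A *$d$-grammar* has finitely many nonterminals, including a starting one of type $\mathsf o$. Each nonterminal has one rule $X\,\vec y\to R$, where $R$ is a term of type $\mathsf o$ with variables among $\vec y$. The grammar has *order $n$* if all its nonterminals have order at most $n$.

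Eve and Adam play on closed terms of type $\mathsf o$, beginning at the starting nonterminal. From $X\,\vec K$ the play moves to $R[\vec K/\vec y]$. Eve chooses an operand of $\oplus$, and Adam an operand of $\bullet$. The move from $p\triangleright K$ to $K$ has priority $p$, and all other moves have priority $1$. A player who cannot move loses. Eve wins an infinite play if the greatest priority seen infinitely often is even. This is a parity game, so it is determined; its winner is the *winner of the grammar*.

For $d=1$, Eve wins exactly when the grammar is convergent in the sense of [16], that is, when its language is nonempty. For $d\ge2$ we obtain the parity recursion schemes of [17]: replace leaves by loops, and begin every rule with a node of priority $1$.

**Parameters.** The size $|R|$ of a term is the number of nodes of its syntax tree. As in [16], $|\mathcal G|$ is the sum of $|R|+|\vec y|$ over all rules. By $\|\mathcal G\|$ we denote the length of a binary encoding of $\mathcal G$, types included.

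Consider all types occurring within types of nonterminals. Their maximal arity is $A_{\mathcal G}$, and the maximal arity of their argument types of order 1 is $a_{\mathcal G}$. To avoid degenerate cases, we round both numbers up to $2$ if they are smaller.

**Fact 2.1** ([17, Section 4]). *The winner of a $d$-grammar of order 1 can be computed in time polynomial in $\|\mathcal G\|\cdot2^{A_{\mathcal G}}$.*

Put $t=d+1$. Given $a$, let $D=\{0,\dots,d\}^a$, ordered coordinatewise. Its elements are called *declarations*. Let $W_d(a)$ be the number of declarations with coordinate sum $\lfloor da/2\rfloor$. By the local limit theorem,
$$W_d(a)=(1+o(1))\,t^a\sqrt{\frac{6}{\pi d(d+2)a}},\tag{1}$$
and the same estimate holds if the sum is shifted by a constant. We define
$$s_{\mathcal G}=d\cdot A_{\mathcal G}\cdot W_d(a_{\mathcal G}).$$
Every occurrence of $\eta$ stands for a quantity that is $O(a^{-1/5})$, where $a=a_{\mathcal G}$ when a grammar $\mathcal G$ is given.

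**Priorities.** Eve's preference among priorities is $\dots\prec3\prec1\prec2\prec4\prec\dots$. A case analysis shows that $\max$ is $\preceq$-monotone in both arguments. Moreover, $\max(p,q)\succeq p$ for even $q$, and $\max(p,q)\preceq p$ for odd $q$.

List $[d]$ as $p_1\prec\dots\prec p_d$. There are $q_0,\dots,q_d\in[d+1]$ such that
$$\max(p_u,q_v)\text{ is even}\iff u>v.\tag{2}$$
Indeed, for $q\in[d+1]$ the set $\{p\in[d]\mid\max(p,q)\text{ is even}\}$ is $\preceq$-upward closed. The sets for $q<q'$ differ: at $p=1$ if $q'-q$ is odd, and at $p=q+1$ otherwise. So all $d+1$ upward closed sets occur. We let $(d+1)\triangleright K$ stand for $\bullet$ if $d+1$ is even, and for $\Omega$ otherwise.

Finally, for a bit string $w$, let $\bar w$ be the list of arguments obtained by writing $\bullet\,\Omega$ for each $0$ and $\Omega\,\bullet$ for each $1$. Numbers and declarations are encoded as bit strings of a fixed length.

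## 3 Transformation

Our main theorem is the following.

**Theorem 3.1.** *Let $n\ge2$ and $d\ge1$. A $d$-grammar $\mathcal G$ of order $n$ can be transformed, in time polynomial in $\|\mathcal G\|\cdot2^{a_{\mathcal G}}$, into a $d$-grammar $\mathcal G^\dagger$ of order $n-1$ with the same winner, such that*
$$A_{\mathcal G^\dagger}\le(1+\eta)\,s_{\mathcal G}\qquad\text{and}\qquad|\mathcal G^\dagger|=O\big(|\mathcal G|\cdot A_{\mathcal G}^2\cdot(d+1)^{2a_{\mathcal G}}\big).$$

The next two theorems, proved in Section 6, give the best possible size and the matching lower bounds.

**Theorem 3.2.** *Let $n\ge2$ and $d,d'\ge1$. Within the same time bound, $\mathcal G$ can be transformed into a $d'$-grammar $\mathcal G'$ of order $n-1$ with the same winner and with $|\mathcal G'|=O(\|\mathcal G\|+s_{\mathcal G})$. If $n\ge3$, then moreover*
$$A_{\mathcal G'}\le(1+\eta)\frac{s_{\mathcal G}}{\log(d'+1)}+O(\log\|\mathcal G\|).$$

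**Theorem 3.3.** *Let $n\ge2$ and $d,d'\ge1$. Consider an algorithm that maps $d$-grammars $\mathcal G$ of order $n$ to $d'$-grammars $\mathcal G'$ of order $n-1$ with the same winner, in time $\exp_{n-1}(\mathrm{poly}(\|\mathcal G\|))$.*

1. *For some $\delta>0$ there is a family of inputs with $a_{\mathcal G}\to\infty$, $A_{\mathcal G}=a_{\mathcal G}+O(1)$, and $|\mathcal G|=O(a_{\mathcal G})$, on which both $A_{\mathcal G'}$ and $|\mathcal G'|$ are at least $\delta s_{\mathcal G}$.*
2. *If $n\ge3$, this holds for every $\delta<1/\log(d'+1)$.*
3. *Let $n=2$ and $d=d'=1$, and fix $a\ge2$ and $\delta<1$. On inputs with $a_{\mathcal G}=a$, the algorithm cannot both run in polynomial time and ensure $A_{\mathcal G'}\le\delta s_{\mathcal G}+O(1)$.*

Thus, for nonemptiness, the arity in Theorem 3.1 has the optimal leading constant for every $n\ge2$. In terms of $A=A_{\mathcal G}$ alone, the optimal arity and the optimal additive term in the size are both $\Theta(\sqrt A\,(d+1)^A)$. Some time bound is necessary in Theorem 3.3, since an $n$-fold exponential algorithm can simply find the winner.

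**Intuitions.** Take $d=1$ and a term $K$ of type $\mathsf o^a\to\mathsf o$. A declaration $\theta\in\{0,1\}^a$ is Eve's promise to win from $K$ without entering any argument $i$ with $\theta_i=1$. Instead of playing from $K\,L_1\dots L_a$, she may announce $\theta$. Adam then either *tests* the promise or *skips* to an $L_i$ with $\theta_i=0$. A test does not depend on the terms $L_i$, so $K$ can be replaced by a table of $2^a$ tests, each of type $\mathsf o$. This is essentially the transformation of [16].

Eve needs only the maximal promises that she can keep. For example, with the rule $K\,x_1\,x_2\to\oplus\langle x_1,x_2\rangle$ she can keep $00$, $01$, and $10$, and the last two suffice. The maximal promises form an antichain, but we do not know which one, and describing it would take too many additional arguments. So we ask Eve to name a container, and we tabulate $K$ only there. Her choice need not be verified, because a bad choice can only hurt her.

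For general $d$, the value $\theta_i=v$ promises that whenever the $i$-th argument is reached, the greatest priority seen on the way is among $p_{v+1},\dots,p_d$. To test this, we supply an argument that emits $q_v$ and restarts the test. By (2), the resulting cycle is good for Eve exactly when she has kept the promise.

**Formal definition.** Write $A=A_{\mathcal G}$, $a=a_{\mathcal G}$, and $W=W_d(a)$. Call a grammar *flat* if, in its right-hand sides, every argument of an application or of a constructor is either a variable or a nonterminal applied to distinct variables. We need two lemmata, proved in Section 4 and Appendix A.

**Lemma 3.4.** *In polynomial time, $\mathcal G$ can be made flat without changing the winner or $a$, and without exceeding order $n$. The result has $O(|\mathcal G|)$ rules, constructor operands, and non-variable arguments. Each of its types has at most $2A$ arguments, at most $A$ of which have order 1.*

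**Lemma 3.5.** *There are $r\le\eta W$, $m\le(1+\eta)dW$, and a function $C\colon\{0,1\}^r\times[m]\to D$ with the following properties.*

1. *The union of any $d$ antichains of $D$ is included in the container $\{C(\nu,j)\mid j\in[m]\}$, for some name $\nu\in\{0,1\}^r$.*
2. *There are at most $2^{r+m}$ sequences of $d$ antichains.*
3. *In time polynomial in $t^a$ one can construct a 1-grammar of order 1, with size and arity $O(t^a)$, in which Eve wins from $\mathsf{Mem}\,\bar\nu\,\bar j\,\bar\theta$ if and only if $C(\nu,j)=\theta$.*

We first make $\mathcal G$ flat, and then construct an intermediate grammar $\mathcal G^*$. Let $\vec b$ and $\vec c$ be tuples of ground variables that hold a name and an index in $[m]$, respectively. We add the rules for $\mathsf{Mem}$. For each occurrence of a non-variable argument $K=Y\,\vec v$ of type $\mathsf o^\ell\to\mathsf o$ with $\ell\ge1$, we add
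$$\begin{aligned}
\mathsf{Test}_{K,\theta}\,\vec v&\to K\,(q_{\theta_1}\triangleright\mathsf{Test}_{K,\theta}\,\vec v)\dots(q_{\theta_\ell}\triangleright\mathsf{Test}_{K,\theta}\,\vec v)\qquad(\theta\in D),\\
\mathsf{Tab}_K\,\vec v\,\vec b\,\vec c&\to\bigoplus_{\theta\in D}\bullet\langle\mathsf{Mem}\,\vec b\,\vec c\,\bar\theta,\ \mathsf{Test}_{K,\theta}\,\vec v\rangle.
\end{aligned}$$
For each needed $\ell\le a$ we add
$$\begin{aligned}
\mathsf{Skip}_\ell\,\vec b\,\vec c\,z_1\dots z_\ell&\to\bigoplus_{\theta\in D}\bullet\langle\mathsf{Mem}\,\vec b\,\vec c\,\bar\theta,\ (p_{\theta_i+1}\triangleright z_i)_{i\le\ell,\ \theta_i<d}\rangle,\\
\mathsf{Call}_\ell\,\vec b\,x_1\dots x_m\,z_1\dots z_\ell&\to\bigoplus_{j\in[m]}\bullet\langle x_j,\ \mathsf{Skip}_\ell\,\vec b\,\bar j\,z_1\dots z_\ell\rangle.
\end{aligned}$$
The tabulated version of $K$ is the following term, of the same type as $K$:
$$K^{\vec b}=\mathsf{Call}_\ell\,\vec b\,(\mathsf{Tab}_K\,\vec v\,\vec b\,\bar1)\dots(\mathsf{Tab}_K\,\vec v\,\vec b\,\bar m).$$

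Consider now a rule $X\,\vec y\to R$ of the flat grammar, whose non-variable order-1 arguments are $K_1,\dots,K_k$. We replace it by rules in which Eve chooses $k$ names bit by bit. Here $X_0=X$, and $\vec w$ has length $2i$:
$$\begin{aligned}
X_i\,\vec y\,\vec w&\to\oplus\langle X_{i+1}\,\vec y\,\vec w\,{\bullet}\,\Omega,\ X_{i+1}\,\vec y\,\vec w\,\Omega\,{\bullet}\rangle\qquad(0\le i<kr),\\
X_{kr}\,\vec y\,\vec b_1\dots\vec b_k&\to R[K_1^{\vec b_1}/K_1,\dots,K_k^{\vec b_k}/K_k].
\end{aligned}$$

This defines $\mathcal G^*$. Each of its order-1 arguments is a variable or has the form $\mathsf{Call}_\ell\,\vec N$, where $\vec N$ is a list of $2r+m$ ground terms. We obtain $\mathcal G^\dagger$ by passing only these lists, which is an instance of defunctionalization [19]:

- every order-1 argument type, at any depth, becomes $2r+m$ copies of $\mathsf o$;
- every order-1 variable $y$ becomes a list $\vec y$ of ground variables, and in head position it becomes $\mathsf{Call}_\ell\,\vec y$, where $\ell$ is its arity;
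- every argument $\mathsf{Call}_\ell\,\vec N$ becomes the list $\vec N$, itself transformed recursively.

## 4 Complexity

We begin with the normalization.

*Proof of Lemma 3.4.* Work bottom-up in each rule $X\,\vec y\to R$. Replace every non-variable argument $K$ by $Y\,\vec y$, where $Y$ is fresh and has the rule $Y\,\vec y\,\vec x\to K\,\vec x$. If $n=2$, the variables $\vec x$ are ground, so $Y$ has at most $A$ parameters of order 1.

If $n\ge3$, we first make sure that $\vec y$ contains no variable of order 1. Add the rule $I\,z\to z$ and, for each order-1 parameter $y$, the rule $\mathsf{Box}_y\,y\,u\,\vec z\to y\,\vec z$, with a dummy parameter $u$ of type $\mathsf o\to\mathsf o$. Then $\mathsf{Box}_y\,y$ has order 2. Let $X$ pass its parameters to a fresh $X'$, boxing those of order 1. The right-hand side for $X'$ is $R$ with $y'\,I$ in place of each order-1 variable $y$, where $y'$ is the boxed parameter. Apply the previous paragraph to the rule for $X'$ only, as the other rules are already flat. Now the order-1 parameters of $Y$ are all among $\vec x$.

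The stated bounds are immediate. The auxiliary nonterminals are nonrecursive abbreviations, so they only insert finitely many deterministic moves of priority 1 between the original moves. ∎

*The bounds in Theorem 3.1.* By induction on types, the last stage lowers by one the order of every type of order at least 2. So $\mathcal G^\dagger$ has order $n-1$.

A type in $\mathcal G^*$ has at most $A$ arguments of order 1 and $O(A+Ar+t^a)$ others. By (1) and $a\le A$ we have $t^a=O(AW/\sqrt a)$. Therefore
$$A_{\mathcal G^\dagger}\le A(2r+m)+O(A+Ar+t^a)\le(1+\eta)\,dAW.$$

Each of the $O(|\mathcal G|)$ rules, operands, and non-variable arguments of the flat grammar gives rise to $O(at^a)$ rules, operands, and compound applications. In $\mathcal G^\dagger$, every list of parameters or arguments has length $O(At^a)$. Hence $|\mathcal G^\dagger|=O(|\mathcal G|A^2t^{2a})$, and the construction takes time polynomial in $\|\mathcal G\|\cdot2^a$. ∎

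Once correctness is established, iteration gives a first bound on the running time.

**Lemma 4.1.** *For $n\ge1$, the winner of a $d$-grammar $\mathcal G$ of order $n$ can be computed in time polynomial in $\|\mathcal G\|\cdot\exp_n(A\log(d+1)+O(\log A))$.*

*Proof.* For $n=1$ use Fact 2.1. For $n\ge2$ apply the induction hypothesis to $\mathcal G^\dagger$, whose arity is $O(At^A)$. ∎

## 5 Correctness

In this section $\mathcal G$ is flat. For later use we allow an arbitrary function $C$, and any implementation of $\mathsf{Mem}$ that recognizes it.

**Lemma 5.1.** *The grammars $\mathcal G^*$ and $\mathcal G^\dagger$ have the same winner.*

*Proof.* In every reachable position of $\mathcal G^*$, all order-1 arguments have the form $\mathsf{Call}_\ell\,\vec N$. Defunctionalization commutes with substitutions that give order-1 variables values of this form. It therefore matches the moves of the two games one to one, preserving owners and priorities. ∎

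It remains to compare $\mathcal G$ with $\mathcal G^*$. For a closed instance $K$ of a non-variable order-1 argument, write $K^\nu$ and $T_\theta(K)$ for the corresponding instances of $K^{\bar\nu}$ and $\mathsf{Test}_{K,\theta}\,\vec v$. Eve loses by choosing an alternative with a false $\mathsf{Mem}$ operand, and Adam loses by challenging a true one. Apart from such moves, the game from $K^\nu L_1\dots L_\ell$ proceeds as follows. Eve declares some $\theta$ in the container named $\nu$. Adam either moves to $T_\theta(K)$ with priority 1, or skips to some $L_i$ with $\theta_i<d$, with priority $p_{\theta_i+1}$.

**The labelled game.** We add bookkeeping to the game of $\mathcal G$. A *history* is a finite prefix of a play, and $\sqsubseteq$ is the prefix order. A label is a time stamp, which we identify with the prefix of the current history ending at that time.

- When a rule is unfolded, its $i$-th non-variable order-1 argument $K$ becomes $[K]_{g,i}$, where $g$ is the history ending with this move. We call $g$ a *creation*.
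- From $[K]_{g,i}\,L_1\dots L_\ell$, an extra *call* move leads to $K\,z_{e,1}\dots z_{e,\ell}$. Here $e$ is the history ending with this move, and the $z_{e,j}$ are new ground constants. We call $e$ an *entry* of $(g,i)$, and put $K_e=K$.
- From $z_{e,j}$, an extra *return* move leads to the corresponding $L_j$.

Extra moves have priority 1. A call is followed by an unfolding, and consecutive returns have decreasing labels. So there is no infinite sequence of extra moves, and the labelled game has the same winner as $\mathcal G$. For $g\sqsubseteq h$, let $\mathrm{pr}(g,h)$ be the greatest priority between the ends of $g$ and $h$, or $1$ if $g=h$.

Fix a strategy of Eve, and consider only histories consistent with it. For an entry $e$, define $\mathrm{dec}(e)\in D$ as follows: $\mathrm{dec}(e)_j$ is the largest $v\le d$ such that every $h\sqsupseteq e$ ending in $z_{e,j}$ has $\mathrm{pr}(e,h)\in\{p_{v+1},\dots,p_d\}$. If this $v$ is smaller than $d$, some such $h$ has $\mathrm{pr}(e,h)=p_{v+1}$. Let $U(g,i)$ be the union, over $p\in[d]$, of the sets of maximal elements of
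$$\{\mathrm{dec}(e)\mid e\text{ is an entry of }(g,i)\text{ and }\mathrm{pr}(g,e)=p\}.$$

**Lemma 5.2.**

1. *If Adam wins $\mathcal G$, then he wins $\mathcal G^*$.*
2. *Suppose that Eve has a winning strategy in the labelled game for which every set $U(g,i)$ is included in a container. Then she wins $\mathcal G^*$, even if after a declaration $\theta$ Adam may move to $T_{\theta'}(K)$ for any $\theta'\le\theta$.*

Each $U(g,i)$ is a union of $d$ antichains. Thus Lemmata 3.5, 5.1, and 5.2 complete the proof of Theorem 3.1.

*Proof.* We prove both parts together. Fix the given winning strategy, and call its owner *our player*. All histories below are consistent with this strategy. A priority is *good* if it has the parity of our player. "At least as good" means $\succeq$ for Eve and $\preceq$ for Adam.

While playing in $\mathcal G^*$, our player keeps a stack of histories $h_0\sqsubset\dots\sqsubset h_k$, initially holding the history with no moves. Every creation on the stack is annotated with names $\nu_i$, and every entry with a declaration. We maintain three invariants.

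- **(I1)** The labels in the last term of $h_j$ are among $h_0,\dots,h_j$.
- **(I2)** The position in $\mathcal G^*$ arises from the last term of $h_k$ by recursively replacing $[K]_{g,i}$ with $K^{\nu_i}$ and $z_{e,j}$ with $q_{\theta_j}\triangleright T_\theta(K_e)$. Here $\nu_i$ annotates $g$, and $\theta$ annotates $e$.
- **(I3)** If $e$ is annotated with $\theta$, then $\max(\mathrm{pr}(e,h),q_{\theta_j})$ is good for every $h\sqsupseteq e$ ending in $z_{e,j}$.

Let $h$ be the top of the stack. One *step* depends on the last term of $h$.

*A constructor, or a term headed by a nonterminal.* We make the same move in both games, following the fixed strategy if our player has the choice, and push the extended history. If this history is a creation $g$, we annotate it with the names that Eve chooses. When Eve is our player, she chooses $\nu_i$ so that its container includes $U(g,i)$.

*A call of $[K]_{g,i}$, when our player is Adam.* Let $e$ be the entry following $h$, and let Eve declare $\theta$. Suppose that some $h'\sqsupseteq e$ ends in a constant $z_{e,j}$ and has $\mathrm{pr}(e,h')=p_u$ with $u>\theta_j$. Then Adam skips to $L_j$, seeing priority $p_{\theta_j+1}\preceq p_u$, and we push $h'$ extended by its return move. Otherwise Adam tests, and we push $e$ annotated with $\theta$. In that case (I3) follows from (2).

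*A call of $[K]_{g,i}$, when our player is Eve.* Let $e$ be the entry following $h$. Choose an entry $e'$ of $(g,i)$ such that
$$\mathrm{pr}(g,e')=\mathrm{pr}(g,e),\qquad\mathrm{dec}(e')\ge\mathrm{dec}(e),\qquad\mathrm{dec}(e')\in U(g,i).$$
Eve declares $\theta=\mathrm{dec}(e')$. If Adam skips to $L_j$, then $v=\mathrm{dec}(e)_j\le\theta_j<d$. Take $h'\sqsupseteq e$ ending in $z_{e,j}$ with $\mathrm{pr}(e,h')=p_{v+1}\preceq p_{\theta_j+1}$, and push it, extended by its return move. If Adam tests $\theta'\le\theta$, we *switch at $g$*: we pop everything above $g$, and push $e'$ annotated with $\theta'$. Then (I2) holds because $K_{e'}=K$, and (I3) follows from (2).

*A constant $z_{e,j}$.* The position in $\mathcal G^*$ is $q_{\theta_j}\triangleright T_\theta(K_e)$. If $q_{\theta_j}=d+1$, the play ends, and our player wins by (I3). Otherwise the test unfolds again, and we *restart at $e$*: we pop everything above $e$.

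The last term of a pushed history contains only its own label and labels from the last term of the previous top. This gives (I1), and (I2) holds by construction. A play that ends at an empty constructor in the first case is won by our player, since the fixed strategy is winning. It remains to consider plays with infinitely many steps.

**Claim.** *Suppose that $g$ is on top at some moment and has not been popped by a later moment, when $h$ is on top. The greatest priority seen in $\mathcal G^*$ between these moments is at least as good as $\mathrm{pr}(g,h)$.*

We argue by induction on the number of steps, using monotonicity of $\max$. When $h'$ is pushed onto $h$, the greatest priority seen is at least as good as $\mathrm{pr}(h,h')$. A switch that keeps $g$ on the stack sees only priority 1 and does not change $\mathrm{pr}(g,\text{top})$. After a restart at $e\sqsupseteq g$ from the top $h$, the greatest priority seen is at least as good as $\max(\mathrm{pr}(g,e),\mathrm{pr}(e,h),q_{\theta_j})$. By (I3), this is at least as good as $\mathrm{pr}(g,e)$. The claim follows.

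Call a stack element *permanent* if it is never popped. Suppose first that there are infinitely many permanent elements $g_0\sqsubset g_1\sqsubset\cdots$. Their limit is a play consistent with the fixed strategy, so $\limsup_i\mathrm{pr}(g_i,g_{i+1})$ is good. Apply the claim between the moments when $g_i$ and $g_{i+1}$ are pushed. By monotonicity of $\max$, the greatest priority seen infinitely often in $\mathcal G^*$ is at least as good as this limit, and hence is good.

Otherwise, let $g$ be the last permanent element. There must be infinitely many switches or restarts at $g$. After a switch at $g$, the top term is $K\,z_{e',1}\dots z_{e',\ell}$, and all labels in $K$ are older than $g$. By the above observation on pushed histories, the label $g$ never occurs in the top term again. So there is at most one switch at $g$, and there are infinitely many restarts at $g$. By the claim and (I3), the greatest priority seen after one restart, up to and including the next, is good. Again our player wins. ∎

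## 6 Optimality

We need a sharp upper bound on the running time, and a matching simulation of Turing machines.

**Lemma 6.1.** *The winner of a $d$-grammar $\mathcal G$ of order $n$ can be computed in time polynomial in $\|\mathcal G\|\cdot2^{s_{\mathcal G}}$ if $n=2$, and in time $\mathrm{poly}(\|\mathcal G\|)\cdot\exp_{n-1}((1+\eta)s_{\mathcal G})$ if $n\ge3$.*

*Proof.* For $n=2$, combine Theorem 3.1 with Fact 2.1. For $n\ge3$, plain iteration would lose a factor $\log(d+1)$, so we arrange the first two passes differently. In both of them $r=0$, there is a single container, and $\mathsf{Mem}$ has one rule, in disjunctive normal form.

In the first pass the container is all of $D$, so the parameters $x_j$ of $\mathsf{Call}_\ell$ can be indexed by declarations. In the rule for $\mathsf{Call}_\ell$ we replace the operand $x_\theta$ by all $x_{\theta'}$ with $\theta'\le\theta$. By Lemmata 5.1 and 5.2, the winner is preserved. Let $\mathcal H$ be the result, made flat again. It has order $n-1$ and arity $O(At^a)$.

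A *block* is a list of $t^a$ ground arguments that came from one order-1 argument. The arguments of each order-1 argument type of $\mathcal H$ are divided into at most $2A$ items. At most $A$ items are blocks, and the rest are single arguments. The rules of $\mathcal H$ pass a block on only as a whole. A single member is selected only by Adam, in the choice that originates from the rule for $\mathsf{Call}_\ell$.

Fix any strategy of Eve in the labelled game of $\mathcal H$, an entry $e$, and a block $(z_{e,\theta})_{\theta\in D}$ of its constants. A history ending in $z_{e,\theta}$ ends with Adam's choice of the $\theta$-th member of some block, followed only by returns. For $\theta'\le\theta$, Adam could have chosen the $\theta'$-th member instead, reaching $z_{e,\theta'}$ with the same priorities. So the restriction of $\mathrm{dec}(e)$ to the block is a monotone function $D\to\{0,\dots,d\}$.

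Such a function is determined by $d$ antichains: for each $v\in[d]$, the minimal points with value at least $v$. By Lemma 3.5(2), there are at most $2^{(1+\eta)dW}$ such functions. The division into items and the values on single arguments can be chosen in $2^{O(A)}$ ways, and coordinates beyond the arity of the call equal $d$. Thus all vectors $\mathrm{dec}(e)$ belong to a set of size $2^{(1+\eta)s_{\mathcal G}}$, which can be listed in time $2^{O(At^a)}$.

We use this set as the container in the second pass. By Lemmata 5.1 and 5.2, the winner is again preserved. The result has order $n-2\ge1$, arity at most $2^{(1+\eta)s_{\mathcal G}}$, and length polynomial in $\|\mathcal G\|\cdot2^{At^a}$. Since $At^a=O(s_{\mathcal G}^2)$, Lemma 4.1 gives the stated bound. ∎

The following lemma is proved in Appendix B.

**Lemma 6.2.** *Fix $n,d\ge1$, $\varepsilon>0$, and a deterministic Turing machine $M$. There is a constant $c\ge2$ with the following property. Given $a,k\ge c$ and a word $w$ with $|w|\ge2$, one can construct, in time polynomial in $a+k+|w|$, a $d$-grammar $\mathcal H$ of order $n$ such that*
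$$|\mathcal H|\le c(a+k+|w|),\qquad A_{\mathcal H}\le\max(a+c,\ k+c\log|w|),\qquad a_{\mathcal H}=a\text{ if }n\ge2.$$
*Eve wins $\mathcal H$ if and only if $M$ accepts $w$, provided that $|w|$ and the running time of $M$ on $w$ are at most $T_n$, where*
$$T_1=2^{k/c},\qquad T_2=2^{kW_d(a)/c},\qquad T_n=\exp_{n-1}\big((1-\varepsilon)\,dk\,W_d(a)\big)\quad(n\ge3).$$

*Proof of Theorem 3.2.* Apply Lemma 6.2 with order $n-1$, with $d'$ priorities, and with $\varepsilon=1/2$. Let $M$ be the algorithm of Lemma 6.1, let $w$ encode $\mathcal G$, and give both numerical parameters the same value $b$. Let $B$ be a large constant. For $n=2$ it suffices to take $b=\lceil B(s_{\mathcal G}+\log\|\mathcal G\|)\rceil$. For $n\ge3$ take
$$b=\Big\lceil(1+Ba_{\mathcal G}^{-1/5})\frac{s_{\mathcal G}}{\log(d'+1)}+B\log\|\mathcal G\|\Big\rceil.$$
By (1), $b\,W_{d'}(b)\ge(d'+1)^b$ for large $b$. Hence $T_{n-1}\ge\exp_{n-2}((d'+1)^b/c)$, which exceeds the bound of Lemma 6.1 when $B$ is large enough. The resulting grammar has size $O(b+\|\mathcal G\|)$ and arity at most $b+O(\log\|\mathcal G\|)$. ∎

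*Proof of Theorem 3.3.* For items 1 and 2, we first give $\mathcal G'$ its most general typing, with $\mathsf o$ substituted for type variables. This takes polynomial time and increases neither the order nor the arity. The typing constraints contain one arrow for each parameter and each application, and their solution is acyclic. So the arity is now at most $\max(2,|\mathcal G'|)$, and it suffices to bound the arity from below. Put $f(N)=dN\,W_d(N)$.

Let $n\ge3$, and choose rationals with $\delta\log(d'+1)<\lambda<\lambda'<1$. By the time hierarchy theorem [9], some language $L$ is decidable in time $\exp_{n-1}(\lambda'f(|w|))$ but not in time $\exp_{n-1}(\lambda f(|w|))$. Apply Lemma 6.2 to a machine for $L$, with $\varepsilon<1-\lambda'$, $a=|w|$, and $k=a-\lceil\sqrt a\rceil$. For every long $w$ we obtain a grammar $\mathcal G_w$ that Eve wins exactly when $w\in L$, and
$$a_{\mathcal G_w}=a,\qquad A_{\mathcal G_w}\le a+c,\qquad|\mathcal G_w|=O(a),\qquad s_{\mathcal G_w}=(1+o(1))f(a).$$
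Suppose that $A_{\mathcal G_w'}<\delta s_{\mathcal G_w}$ for all long $w$. Applying Lemma 4.1 to $\mathcal G_w'$, we decide $L$ in time polynomial in
$$\exp_{n-1}(\mathrm{poly}(a))\cdot\exp_{n-1}\big((\delta\log(d'+1)+o(1))f(a)\big).$$
Since $n-1\ge2$, this is eventually below $\exp_{n-1}(\lambda f(a))$, a contradiction.

For $n=2$, take $L$ decidable in time $2^{2f(|w|)}$ but not in time $2^{f(|w|)}$. Let $a=|w|+c'$ and $k=a-\lceil\sqrt a\rceil$. By (1), a suitable constant $c'$ makes $T_2$ large enough, while $s_{\mathcal G_w}=O(f(|w|))$. If $A_{\mathcal G_w'}<\delta s_{\mathcal G_w}$ for all long $w$, then Fact 2.1 decides $L$ in time $2^{O(\delta f(|w|))+\mathrm{poly}(|w|)}$. This is impossible for small $\delta$.

For item 3, let $W=W_1(a)$, and let $S_1,\dots,S_W$ be the subsets of $[a]$ of size $\lfloor a/2\rfloor$. Consider the rule
$$\mathsf{Pack}\,x_1\dots x_W\,z_1\dots z_a\to\bigoplus_{j\in[W]}\bullet\langle x_j,(z_i)_{i\in S_j}\rangle.$$
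Let $\chi_j$ be the list of length $a$ with $\bullet$ at positions in $S_j$ and $\Omega$ elsewhere. The sets $S_j$ are pairwise incomparable, so the play from $\mathsf{Pack}\,L_1\dots L_W\,\chi_j$ reaches $L_j$, unless a player deviates and loses.

Given a 1-grammar $\mathcal H$ of order 1, pad its parameter lists and split them into groups of $W$. Replace each group by one parameter $y$ of type $\mathsf o^a\to\mathsf o$, and its $j$-th member by $y\,\chi_j$. Apply $\mathsf{Pack}$ to each group of arguments. This yields a grammar of order 2 with the same winner and with arity $A_{\mathcal H}/W+O(1)$.

An algorithm violating item 3 would thus, in polynomial time, turn $\mathcal H$ into an order-1 grammar of arity at most $\delta A_{\mathcal H}+O(1)$. Repeat this a constant number of times and use Fact 2.1. For every $\varepsilon>0$, order-1 grammars could then be solved in time $\mathrm{poly}(\|\mathcal H\|)\,2^{\varepsilon A_{\mathcal H}}$. By Lemma 6.2 for $n=1$, every language decidable in time $2^{2|w|}$ would be decidable in time $2^{|w|}$, contradicting the hierarchy theorem. ∎

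Lemma 6.1 and the grammars $\mathcal G_w$ also settle the complexity of the problem itself.

**Corollary 6.3.** *For $n\ge3$, the winner of a $d$-grammar of order $n$ can be computed in time $\mathrm{poly}(\|\mathcal G\|)\exp_{n-1}((1+\eta)s_{\mathcal G})$, but not in time $\mathrm{poly}(\|\mathcal G\|)\exp_{n-1}((1-\varepsilon)s_{\mathcal G})$ for any $\varepsilon>0$. For $n=2$, time $\mathrm{poly}(\|\mathcal G\|)\,2^{cs_{\mathcal G}}$ suffices for large $c$ and does not suffice for small $c>0$.*

## 7 Conclusions

The cost of removing one order is governed by $d\cdot A\cdot W_d(a)$, which is asymptotically the number of bits that $A$ order-1 arguments can carry. For nonemptiness, a syntactic transformation attains the optimal arity, with the optimal constant, at every order $n\ge2$.

Two questions remain open. For $n=2$ and several priorities, we know the optimal arity only up to a constant factor. Also, the transformation of Theorem 3.2 obtains its size by compiling a decision procedure into a grammar, so it is not an independent algorithm for the problem. It would be interesting to reach that size by a direct rewriting of the rules.

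## A Proof of Lemma 3.5

We may assume that $a$ is large, since otherwise $D$ itself can serve as a container. Call $\theta\in D$ *balanced* if every value occurs in it at least $a/(2t)$ times. By the Chernoff bound, the unbalanced vectors form an exponentially small fraction of $D$.

**Comparable pairs.** We adapt the argument of [7, 3]. Fix a partition of $D$ into $W$ chains, which exists by [4]. Let $F$ be a set of balanced vectors, and let $\pi$ be a uniformly random permutation of coordinates. At least $|F|-W$ pairs from $F$ are mapped by $\pi$ into a common chain, and all such pairs are comparable.

Let $\theta'<\theta$ be in $F$. Then $\theta'$ is nonconstant on one of the sets $\{i\mid\theta_i=v\}$. Otherwise $\theta'=\varphi\circ\theta$ for a permutation $\varphi$ of $\{0,\dots,d\}$ satisfying $\varphi(v)\le v$, and the only such permutation is the identity. A nonconstant word of length $l$ has at least $l$ rearrangements. So, conditionally on $\pi\theta$, the vector $\pi\theta'$ is uniform over at least $a/(2t)$ vectors. They have equal coordinate sums, so at most one lies in the chain of $\pi\theta$. The pair is therefore mapped into a common chain with probability at most $2t/a$.

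It follows that $F$ contains at least $(|F|-W)\,a/(2t)$ comparable pairs. In particular, if $|F|>(1+a^{-1/4})W$, then some element of $F$ is comparable to at least $\Delta=a^{3/4}/(2t)$ others.

**Containers.** Given an antichain $I$, we run the Kleitman–Winston procedure. Initially $F$ is the set of all balanced vectors. While $|F|>(1+a^{-1/4})W$, take the lexicographically first $\theta\in F$ comparable to the largest number of elements of $F$, and ask whether $\theta\in I$. If not, remove $\theta$ from $F$. If so, record $\theta$, and remove it together with all vectors comparable to it.

There are at most $t^a$ questions and at most $t^a/\Delta=O(a^{-1/4}W)$ positive answers. The final $F$, the recorded vectors, and the unbalanced vectors together form a set that includes $I$ and has at most $m_0=(1+O(a^{-1/4}))W$ elements.

This set is determined by the answers. To encode them, cut their sequence into segments of length $a$. In each segment, write every positive answer as a $1$ followed by its offset in binary, and close the segment with a $0$. This takes at most
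$$r_0=O\big(t^a/a+(t^a/\Delta)\log a\big)=O(Wa^{-1/4}\log a)$$
bits. We pad all codes to length $r_0$, and all containers, by repetitions, to lists of length $m_0$. Invalid codes name a fixed list.

Concatenating $d$ codes and $d$ lists gives item 1, with $r=dr_0$ and $m=dm_0$. An antichain is determined by a code and a subset of $[m_0]$, which gives item 2.

**The grammar.** A fixed deterministic machine checks whether $C(\nu,j)=\theta$ by replaying the procedure, in space $N=O(t^a)$. By marking the head position, we can treat its tape as a queue of length $N$: every step removes the first letter and appends a letter. Encode a letter $\gamma$ by the tuple $\hat\gamma$ that has $\bullet$ in coordinate $\gamma$ and $\Omega$ elsewhere. For each nonhalting state $q$ take the rule
$$Q_q\,\vec x_1\dots\vec x_N\to\bigoplus_\gamma\bullet\langle x_{1,\gamma},\ Q_{q'}\,\vec x_2\dots\vec x_N\,\hat\gamma'\rangle,$$
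where the machine, reading $\gamma$ in state $q$, appends $\gamma'$ and enters $q'$. Accepting and rejecting states have right-hand sides $\bullet$ and $\Omega$. The rule for $\mathsf{Mem}$ builds the initial tape, using the two arguments that encode an input bit as the coordinates of the letters $0$ and $1$. This gives item 3. ∎

## B Proof of Lemma 6.2

Let $S$ be the starting nonterminal of the grammar under construction. A *round* is played like the usual game, except that it stops on reaching $S$, and Eve then wins if the greatest priority seen is even. A closed ground term is *true* if Eve wins the round starting from it.

Truth treats $\oplus$ as disjunction and $\bullet$ as conjunction, and it is preserved by unfolding a nonterminal other than $S$. Eve wins the grammar exactly when the right-hand side for $S$ is true, because the winner of that round can repeat the same strategy in every round.

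**Stores and programs.** A *store* has a set of values, an initial value, and finitely many *instructions*, which are partial functions on values. An implementation of a store consists of:

- a tuple $\vec y$ of typed variables, and a relation saying which tuples of closed terms *represent* which values;
- a representation $\vec K_0$ of the initial value;
- for each instruction $\iota$, a ground term $g_\iota$ (the *guard*) and a tuple $\vec U_\iota$ (the *update*), both over $\vec y$.

When $\vec y$ is instantiated by a representation of $v$, the guard must be true exactly when $\iota(v)$ is defined, and the update must then represent $\iota(v)$. An instruction may have a precondition; we then require this only under the precondition, which our programs will respect. Several stores can be used side by side.

A *program* has finitely many states and transitions $(q,\iota,P)$, where $P$ is a set of states. In state $q$, Eve chooses a transition whose instruction is defined. The instruction is applied, and Adam chooses the next state from $P$. The program accepts if Eve can force a transition with $P=\emptyset$. We compile it into
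$$S\to Q_{q_{\mathrm{init}}}\vec K_0,\qquad Q_q\,\vec y\to\bigoplus_{(q,\iota,P)}\bullet\langle g_\iota,(Q_{q'}\,\vec U_\iota)_{q'\in P}\rangle.$$
Adam wins the round by challenging a false guard and loses it by challenging a true one. An infinite run sees only priority 1. So Eve wins this grammar exactly when the program accepts.

A *tape of length $N$* over an alphabet $\Gamma$ is the store with values in $\Gamma^N$, initially blank, whose instructions $\gamma/\gamma'$ map $\gamma x$ to $x\gamma'$. With marked letters, a program can use it as a Turing tape. The encoding from Appendix A implements it with $N|\Gamma|$ ground variables. We call this a *ground tape*.

**Long tapes from long runs.** A program is *deterministic* if every set $P$ has at most one element and exactly one transition is available in each reachable configuration.

**Lemma B.1.** *Suppose that a deterministic program, over a store implemented with types $\vec\tau$, accepts after visiting exactly $N$ configurations. Then a tape of length $N$ can be implemented with one variable of type $\vec\tau\to\mathsf o$ for each pair of a state and a letter.*

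*Proof.* A tuple $(F_{q,\gamma})$ represents a word if the following holds for every $i\in[N]$. When the $i$-th configuration is $(q,v)$ and $\vec K$ represents $v$, the term $F_{q,\gamma}\vec K$ is true exactly when the $i$-th letter is $\gamma$. Constant functions represent the blank tape.

The guard of $\gamma/\gamma'$ is $F_{q_{\mathrm{init}},\gamma}\vec K_0$. Its update replaces $F_{q,\beta}$ by $\mathsf{Shift}_q\,B\,(F_{q',\beta})_{q'}$, where $B=\bullet$ if $\beta=\gamma'$, and $B=\Omega$ otherwise. The new rule is
$$\mathsf{Shift}_q\,x\,(f_{q'})_{q'}\,\vec y\to\bigoplus_{(q,\iota,P)}\bullet\langle g_\iota,N_{\iota,P}\rangle,$$
where $N_{\iota,\{q'\}}=f_{q'}\,\vec U_\iota$ and $N_{\iota,\emptyset}=x$. Thus, for $i<N$, the new $i$-th letter is the old $(i+1)$-st letter, and the new last letter is $\gamma'$. ∎

Consider a one-state program that moves a single $\bullet$ through ground variables $x_1,\dots,x_a$. One instruction has guard $\oplus\langle x_1,\dots,x_{a-1}\rangle$ and update $(\Omega,x_1,\dots,x_{a-1})$. The accepting transition has guard $x_a$. By Lemma B.1, we obtain a tape of length $a$ implemented with $O(1)$ variables of type $\mathsf o^a\to\mathsf o$. We call it the *address tape*. Its guards involve neither $S$ nor priorities above 1.

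**Storing a set in one function.** The set of *addresses* is
$$E=\Big\{(\theta,u)\in D\times[d]\ \Big|\ \sum_i\theta_i=\lfloor da/2\rfloor+u\Big\}.$$
By (1), $|E|=(1+o(1))\,dW_d(a)$. If two addresses satisfy $\theta'\le\theta$ and $u'\ge u$, they are equal.

Consider positive Boolean formulas about an address $(\theta',u')$, with atoms $\theta'_i<v$ and $u'>v$. Write $[x<v]$ for $p_v\triangleright x$ when $v\in[d]$, and put $[x<0]=\Omega$ and $[x<d+1]=\bullet$. A closed term $F$ of type $\mathsf o^a\to\mathsf o$ *realizes* a formula if the game from $F\,x_1\dots x_a$ is its evaluation game, with atoms leading to $[x_i<v]$ and $q_v\triangleright S$, respectively. Here we disregard deterministic moves of priority 1, and losing moves involving guards of the address tape. Such an $F$ represents the set of addresses that satisfy the formula.

The address tape *spells* $\theta$ if it holds $\theta_1,\dots,\theta_a$, with only the last digit marked. Let $\vec y$ be its variables, and let $g_\gamma$ and $\vec U_\gamma$ implement $\gamma/\gamma$. Below, $\gamma$ ranges over marked and unmarked digits, $|\gamma|$ is its value, and $\vec x'=x_2\dots x_a$:
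$$\begin{aligned}
\mathsf{All}\,\vec y\,\vec x&\to\bigoplus_\gamma\bullet\langle g_\gamma,\ [x_1<|\gamma|+1],\ \mathsf{All}\,\vec U_\gamma\,\vec x'x_1\rangle,\\
\mathsf{Some}\,\vec y\,\vec x&\to\bigoplus_\gamma\bullet\langle g_\gamma,\ \oplus\langle[x_1<|\gamma|],\ \mathsf{Some}\,\vec U_\gamma\,\vec x'x_1\rangle\rangle,\\
\mathsf{Build}\,z\,f\,\vec y\,\vec x&\to\bigoplus_\gamma\bullet\langle g_\gamma,\ \mathsf{Build}\,z\,f\,\vec U_\gamma\,\vec x'\,(q_{|\gamma|}\triangleright z)\rangle.
\end{aligned}$$
For marked $\gamma$, the three recursive calls are replaced by $\bullet$, $\Omega$, and $f\,\vec x'\,(q_{|\gamma|}\triangleright z)$, respectively. We also add
$$\begin{aligned}
\mathsf{Ins}_u\,f\,\vec y\,\vec x&\to\oplus\langle f\,\vec x,\ \bullet\langle q_{u-1}\triangleright S,\ \mathsf{All}\,\vec y\,\vec x\rangle\rangle,\\
\mathsf{Del}_u\,f\,\vec y\,\vec x&\to\bullet\langle f\,\vec x,\ \oplus\langle q_u\triangleright S,\ \mathsf{Some}\,\vec y\,\vec x\rangle\rangle,\\
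\mathsf{Loop}\,f\,\vec y&\to\mathsf{Build}\,(\mathsf{Loop}\,f\,\vec y)\,f\,\vec y\,\Omega\dots\Omega.
\end{aligned}$$

**Lemma B.2.** *Let $F$ represent $Z\subseteq E$, let $(\theta,u)\in E$, and let $\vec K$ represent an address tape spelling $\theta$. Then $\mathsf{Ins}_u\,F\,\vec K$ represents $Z\cup\{(\theta,u)\}$, and $\mathsf{Del}_u\,F\,\vec K$ represents $Z\setminus\{(\theta,u)\}$. Moreover, $p_u\triangleright\mathsf{Loop}\,F\,\vec K$ is true if and only if $(\theta,u)\in Z$.*

*Proof.* Let $F$ realize $\varphi$. The first two terms realize
$$\varphi\vee(u'\ge u\wedge\theta'\le\theta)\qquad\text{and}\qquad\varphi\wedge\Big(u'>u\vee\bigvee_i\theta'_i<\theta_i\Big).$$
Within $E$, the added disjunct holds only at $(\theta,u)$, and the added conjunct fails only there.

The play from $L=\mathsf{Loop}\,F\,\vec K$ leads to $F\,(q_{\theta_1}\triangleright L)\dots(q_{\theta_a}\triangleright L)$. If $(\theta,u)$ satisfies $\varphi$, Eve steers to $\bullet$ or to a satisfied atom. An atom $\theta'_i<v$ leads back to $L$ with greatest priority $\max(p_v,q_{\theta_i})$, which is even by (2). An atom $u'>v$ ends the round. Then $\max(p_u,q_v)$ is even by (2), and so are the maxima of all completed cycles. In either case, if the number $q$ involved is $d+1$, it is even, and the play ends in $\bullet$ instead. So Eve wins the round, whether it is finite or infinite.

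If $(\theta,u)$ does not satisfy $\varphi$, Adam steers to $\Omega$ or to an unsatisfied atom. All these maxima are then odd, and he wins. ∎

**A dense tape.** Guards can only confirm membership, so we use a constant-weight code. Let $h$ be an even constant, and let $\Gamma$ consist of the subsets of $[h]$ of size $h/2$. Take the address tape together with $\lfloor k/h\rfloor$ groups of $h$ variables, each variable representing a subset of $E$. A *cell* is a pair of a group and an address. It holds the set of those $i\in[h]$ for which the $i$-th set of the group contains the address. Constant functions initialize all cells to one element of $\Gamma$.

One instruction rotates the groups. Further instructions are indexed by $u\in[d]$ and $\gamma,\gamma'\in\Gamma$. Their precondition is that the address tape spells some $\theta$ with $(\theta,u)\in E$, and they change $\gamma$ to $\gamma'$ at this address of the first group $f_1,\dots,f_h$. The guard is
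$$\bullet\big\langle(p_u\triangleright\mathsf{Loop}\,f_i\,\vec y)_{i\in\gamma}\big\rangle.$$
It is exact by Lemma B.2, since no element of $\Gamma$ includes another. The update applies $\mathsf{Ins}_u$ to $f_i$ for $i\in\gamma'$, and $\mathsf{Del}_u$ for the other $i$.

A deterministic program can visit all cells cyclically. It keeps $u$ in its state, computes the lexicographically next address in linear space on the address tape, and rotates the groups after the last address. It thereby emulates a tape of length $N=\lfloor k/h\rfloor\,|E|$, using at most $k+O(1)$ variables, all of type $\mathsf o^a\to\mathsf o$.

**The simulation.** We construct a tape of length at least $\log T_n$, over any fixed alphabet, implemented with types of order $n-1$.

For $n=1$, we use a ground tape with at most $k$ variables. For $n=2$, we use the dense tape, with $h$ large enough for the alphabet.

For $n\ge3$, choose $h$ so that $\log(|\Gamma|-1)\ge(1-\varepsilon/2)h$. A deterministic program counts on the dense tape in base $|\Gamma|-1$, with the remaining letter as a delimiter, and accepts on overflow. For large $a$ and $k$, the number of configurations that it visits is at least
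$$(|\Gamma|-1)^{N-1}\ge2^{(1-\varepsilon)dkW_d(a)}.$$
Lemma B.1 gives a tape of at least this length with types of order 2. We count on that tape in base 4 and apply the lemma again, and so on. After $n-2$ applications in total, the types have order $n-1$ and the length is at least $\exp_{n-2}((1-\varepsilon)dkW_d(a))=\log T_n$.

To access the input, we add a ground tape of length $O(\log|w|)$ that holds a position in binary. For each input letter, an instruction tests whether $w$ has this letter at that position. Its guard is a decision tree of size $O(|w|)$.

Finally, we use the simulation of deterministic time by alternating space [5]. It provides an alternating machine, depending only on $M$, with the following property: on a work tape of any length $N'$ such that $|w|$ and the running time of $M$ on $w$ are at most $2^{N'}$, it accepts $w$ exactly when $M$ does. We run this machine as a program over our stores and compile it.

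The resulting grammar has order $n$. It has a constant number of rules, each of size $O(a+k+|w|)$. The nonterminals of the final program have arity at most $k+O(\log|w|)$, and all other types have arity at most $\max(a,k)+O(1)$. For $n\ge2$, the only argument type of order 1 is $\mathsf o^a\to\mathsf o$. This proves Lemma 6.2. ∎
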